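\documentclass[10pt]{article}

\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Rbb{\mathbb{R}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\Scal{\mathcal{S}}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ep{\epsilon}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\pa{\partial}
\newcommand\Hev{H^1_{\rm even}}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
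\DeclareMathOperator\dist{dist}

\title{Steady capillary waves with trapped bubbles\\ and arbitrarily large steepness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Crapper's family of steady capillary waves, which ends when adjacent crests touch, can be continued to arbitrarily large steepness. For every steepness above the critical one we construct a periodic irrotational wave whose surface touches itself once per period and encloses a pressurized bubble. Such waves were found numerically by Vanden-Broeck and Keller in 1980. As the steepness tends to infinity, we show that the crests become semicircles, that the Weber number tends to~$4$, and that the ratio of bubble width to wavelength tends to $1-8/\pi^2$. We also obtain waves of every large steepness between two moving fluids of arbitrary densities. The proof is a global continuation from the critical Crapper wave. Compactness comes from the fact that the bubble is closed, which bounds the wave speed from below.
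\end{abstract}

\section{Introduction}

We consider steady planar flows of two ideal fluids separated by an interface
$$
\Ga=\{z(\al)=x(\al)+iy(\al)\,:\,\al\in\Rbb\},\qquad z(\al+2\pi)=z(\al)+2\pi .
$$
The upper fluid has density $\rho_1\geq0$ and fills an open set $\Om_1$, and the lower fluid has density $\rho_2>0$ and fills $\Om_2$. Without gravity, and in a frame that moves with the wave, the velocities $v^j$ and the pressures $p^j$ satisfy
\begin{subequations}\label{euler}
\begin{align}
\rho_j(v^j\cdot\nabla)v^j=-\nabla p^j,\qquad \nabla\cdot v^j=\nabla^\perp\cdot v^j=0\quad&\text{in }\Om_j,\\
v^j\cdot(\pa_\al z)^\perp=0\quad&\text{on }\Ga,\\
p^2-p^1=\si\ka\quad&\text{on }\Ga. \label{laplace}
\end{align}
\end{subequations}
The constant $\si>0$ is the surface tension, and the curvature $\ka$ is positive where $\Om_2$ is convex. We require that $v^1\to(c_1,0)$ as $y\to\infty$ and $v^2\to(c_2,0)$ as $y\to-\infty$, with $c_2>0$. The case $\rho_1=0$ is that of capillary waves on deep water. The \emph{steepness} $s$ of a wave is its height from trough to crest divided by the wavelength~$2\pi$.

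For $\rho_1=0$, Crapper~\cite{Crapper} found an explicit family of solutions. They overturn as $s$ grows, and at the value
$$
s_*\approx0.730
$$
adjacent crests touch and trap a bubble. For $s>s_*$ the fluid overlaps itself and Crapper's formula no longer describes a flow. Okamoto~\cite{Okamoto} proved that, if the pressure is constant along the surface, there are no other waves with the natural monotonicity between crest and trough. The critical wave has been studied as a source of air bubbles at a water surface~\cite{LH}. It is also a steady counterpart of the splash singularities of~\cite{CCFGG}.

Vanden-Broeck and Keller~\cite{VK} observed that the family need not end at $s_*$, because the pressure in a closed bubble can differ from that of the atmosphere. With this pressure as a new unknown, they computed a family of waves whose adjacent crests touch at exactly one point. They concluded that these waves occur for all $s>0.663$ and that, as $s\to\infty$, the bubbles become long and narrow while the top of the surface approaches a row of touching semicircles.

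To our knowledge, the existence of this family has not been proved, even close to~$s_*$. The rigorous theory of steep capillary waves has followed two lines. The first, initiated by Akers, Ambrose and Wright~\cite{AAW}, perturbs Crapper's waves by the implicit function theorem; see also~\cite{deBoeck,CDI}. In this way C\'ordoba, Enciso and Grubic obtained self-touching waves near the critical one, first for small gravity~\cite{CEG1} and then with an upper fluid of small density that is at rest at infinity~\cite{CEG2}. The second line is global bifurcation from the flat state~\cite{ASW,WW}, where self-intersection is one of the ways in which a branch may end. Related results on overhanging and touching waves with constant vorticity can be found in~\cite{HW,CH}.

Our goal is to continue the waves past the moment of contact. By a \emph{touching wave} we mean a solution of~\eqref{euler} with bounded velocities whose interface is a $C^{1,1}$ curve, is symmetric about the crest, descends strictly from crest to trough, and touches itself at exactly one point per period. The set $\Om_1$ then consists of an unbounded component and one bubble per period, in which the fluid is at rest. Let $p_{\rm b}$ be the pressure in the bubbles and $p_0$ the stagnation pressure of the unbounded component (the atmospheric pressure, if $\rho_1=0$). The parameters of the problem are
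\begin{equation}\label{parameters}
b:=\frac{\rho_2c_2^2}{2\si},\qquad \ep:=\frac{\rho_1c_1^2}{\rho_2c_2^2},\qquad P:=\frac{p_{\rm b}-p_0}{\si}.
\end{equation}
Our main result is that the waves of Vanden-Broeck and Keller exist in the whole range that Crapper's formula does not reach.

\begin{theorem}\label{T.main}
Let $\ep=0$. For every $s>s_*$ there is a touching wave of steepness $s$, and its parameters satisfy
$$
0<P<\frac1\pi<b .
$$
These waves lie in a connected set of touching waves that contains the critical Crapper wave.
\end{theorem}

The construction also works when the upper fluid moves and is pinched in the cusps between the crests. Neither its density nor its speed has to be small.

\begin{theorem}\label{T.two}
For each $\ep\in(0,1)$ there is a number $s_\ep$ such that, for every $s\geq s_\ep$, there is a touching wave with this value of $\ep$ and steepness $s$. It satisfies $0<P<(1-\ep)/\pi$ and $b>1/\pi$.
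\end{theorem}

The case $\ep>1$ reduces to this one by exchanging the two fluids. Our last result describes the limit of large steepness. Parts (ii) and (iv) prove, in quantitative form, the behavior reported in~\cite{VK}.

\begin{theorem}\label{T.limit}
Fix $\ep\in[0,1)$ and set $\om:=1-8/\pi^2$. As $s\to\infty$, the waves of Theorems~\ref{T.main} and~\ref{T.two} have the following properties.
\begin{enumerate}
\item[(i)] The speed and the pressure satisfy
$$
b=\frac1\pi+o(s^{-2}),\qquad P=\frac{1-\ep}{\pi}-\frac{\om}{2\pi s^2}+o(s^{-2}).
$$
\item[(ii)] The bubble has height $2\pi s+O(1)$ and its maximal width tends to $2\pi\om$. For each $\tau\in[0,1)$, its width at depth $2\pi s\tau$ below the contact point tends to $2\pi\om\tau^2$.
\item[(iii)] In the conformal parametrization, with the trough at $\al=\pi$, the curve $z(\al)-z(\pi)$ converges locally uniformly on $(0,2\pi)$ to a curve $z_\infty$ with
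$$
z_\infty'(\al)=\frac{E(e^{-i\al})^2}{1-e^{-i\al}},\qquad E(\zeta):=\sum_{n=0}^\infty\binom{1/2}{n}^2\zeta^n .
$$
\item[(iv)] If $\ep=0$, the curvature of the arc that joins two consecutive contact points over a crest is $1/\pi+O(s^{-2})$, uniformly.
\end{enumerate}
\end{theorem}

For a general wavelength $\la$, part (i) says that $\rho_2c_2^2\la/\si\to4$ and $(p_{\rm b}-p_0)\la/\si\to2(1-\ep)$. The waves of Theorem~\ref{T.main} persist under weak gravity (Proposition~\ref{P.gravity}). Two aspects of the computations in~\cite{VK} are not settled here. We do not prove that there is only one wave of each steepness. Nor do we cover the short range $0.663<s<s_*$, although we do show that touching waves with small negative $P$ exist (Remark~\ref{R.negative}).

Let us describe the proof. As in~\cite{CEG2}, we encode the contact in two scalar conditions, which say that the tangent is vertical at some point and that the bubble closes there. We treat the location of that point as an unknown and let Bernoulli's constant jump across it. The critical Crapper wave is a nondegenerate solution of the resulting system, so it can be continued by degree theory. The difficulty is to control the solutions far from it, since the equation is a nonlocal sinh-Gordon equation and its solutions could concentrate at the crest or at the trough. Two facts prevent this. First, an overpressure in the bubble has the right sign to keep the speed of the lower fluid monotone between crest and trough, and so does the pressure of the moving upper fluid. Second, a closed bubble exerts no net vertical force, and the balance of forces on a crest then gives $b>1/\pi$. This lower bound excludes concentration at the trough, and the only remaining way to lose compactness is $s\to\infty$. In that limit the problem reduces to the conformal mapping of a domain bounded by circular arcs, which can be done explicitly.

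In Section~\ref{S.setting} we reformulate the problem on the circle. Section~\ref{S.estimates} contains the a priori estimates, and Section~\ref{S.crapper} deals with the uniqueness and nondegeneracy of the critical Crapper wave. Theorems~\ref{T.main} and~\ref{T.two} are proved in Section~\ref{S.proof}, and Theorem~\ref{T.limit} in Section~\ref{S.limit}. The analysis of the upper fluid, which is not needed when $\ep=0$, is postponed to Section~\ref{S.upper}. An Appendix collects three standard tools.

\section{Setting of the problem}\label{S.setting}

We write $\Tbb=\Rbb/2\pi\Zbb$ and denote the mean of $u$ over $\Tbb$ by $\bar u$. When we say that an even or odd function is monotone or concave, we refer to its restriction to $[0,\pi]$. Let $H$ be the periodic Hilbert transform, with $H\cos n\al=\sin n\al$ for $n\geq0$, and let $\La:=H\pa_\al$. If $u\in L^2(\Tbb)$ has zero mean and $\theta=Hu$ has bounded variation, then
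\begin{equation}\label{green}
u(\al)=(G*d\theta)(\al):=\int_\Tbb G(\al-\al')\,d\theta(\al'),\qquad G(\al):=-\frac1\pi\log\Big|\sin\frac\al2\Big|\geq0 .
\end{equation}

Given $u\in\Hev(\Tbb)$, we always set $\theta:=Hu$. The function $f=u-i\theta$ extends to a bounded periodic holomorphic function on the lower half-plane, which tends to $\bar u$ at $-i\infty$. The mean value property of $e^{\pm f}$ gives
\begin{equation}\label{mean}
\int_0^\pi e^{\pm u}\cos\theta\,d\al=\pi e^{\pm\bar u}.
\end{equation}
We associate with $u$ the map $z(w)=\int_0^we^{f}$. On the real axis,
$$
x'=e^u\cos\theta,\qquad y'=-e^u\sin\theta,\qquad \ka=e^{-u}\theta' .
$$
These are Levi-Civita's variables, cf.~\cite{OS}. If $\bar u=0$ and $z$ is injective, then $c_2w$ is the complex potential of a flow in the image of $z$. This flow is tangent to the boundary, where its speed is $c_2e^{-u}$.

We place the crest at $\al=0$ and the trough at $\al=\pi$. The interface touches itself at $z(\beta)=z(2\pi-\beta)$, where $0<\beta<\pi$, if
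\begin{equation}\label{contact}
\theta(\beta)=\frac\pi2,\qquad \int_\beta^\pi e^u\cos\theta\,d\al=0 .
\end{equation}

The unbounded part of the upper fluid only sees the arc $z([-\beta,\beta])$ and its translates. We call a $C^{1,1}$ arc a \emph{$K$-arch} if it is symmetric about the $y$-axis and if along its right half, traversed from the top, the angle $\theta$ grows from $0$ to $\pi/2$ and the curvature is nonincreasing with values in $[1/K,K]$. An \emph{arch} is a $K$-arch for some $K$. Let $U$ be the region above a periodic row of copies of an arch placed end to end. Its boundary has a cusp at each junction. Let $\psi$ be the harmonic function in $U$ that vanishes on $\pa U$ and has $\psi-y$ bounded, and set
$$
W:=|\nabla\psi|^2\quad\text{on the arch.}
$$
The function $W$ is unchanged by dilations of the arch. We prove the following result in Section~\ref{S.upper}.

\begin{proposition}\label{P.upper}
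On the right half of a $K$-arch, the function $W$ has the following properties.
\begin{enumerate}
\item[(a)] It is continuous, bounded by a constant $C(K)$, and vanishes at the cusp. If a sequence of $K$-arches converges in $C^1$, the corresponding functions $W$ converge uniformly.
\item[(b)] $\int W\,dx=\int dx$.
\item[(c)] It is nonincreasing from the top to the cusp.
\item[(d)] Suppose that the arch has width $2\pi$ and that $\ka=\ka_0+\la W$, where $\la\in[0,1]$ is a constant and $0<P_0\leq\ka_0\leq1$. Then $W$ is bounded by a constant that depends only on $P_0$.
\end{enumerate}
\end{proposition}

By Bernoulli's law, condition~\eqref{laplace} says that, for some constant $a$,
$$
\ka=a-be^{-2u}+\ep bW\quad\text{on }(0,\beta),\qquad \ka=a-be^{-2u}-P\quad\text{on }(\beta,\pi).
$$
Since $\int_0^\pi\ka\,dx=\int_0^\pi(\sin\theta)'\,d\al=0$, equations \eqref{mean}--\eqref{contact} and Proposition~\ref{P.upper}(b) force $a=b(1-\ep)$. In particular, the curvature of the crest at the cusp can be positive only if $\ep<1$. We replace $P$ by a parameter $t$, writing
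\begin{equation}\label{delta}
P=b(1-\ep)(1-t),\qquad \de:=a-P=b(1-\ep)t .
\end{equation}
This leads to the following problem.

\begin{problem}\label{Prob}
Given $\ep\in[0,1)$ and $t\in(0,1]$, find $b>0$, $\beta\in(0,\pi)$ and a nonincreasing function $u\in\Hev$ with $\bar u=0$ such that $\theta\leq\pi$, the conditions~\eqref{contact} hold, $z([-\beta,\beta])$ is an arch, and
\begin{equation}\label{main}
\theta'=b\,(me^u-e^{-u}),\qquad
m:=\begin{cases}1-\ep+\ep W&\text{if }|\al|<\beta,\\ (1-\ep)t&\text{if }\beta<|\al|\leq\pi.\end{cases}
\end{equation}
\end{problem}

We denote the set of solutions $(u,b,\beta)$ by $\Scal(\ep,t)$. The coefficient $m$ is positive and nonincreasing, so for any solution $\theta$ is Lipschitz and concave. The next two lemmas show that the fluid does not overlap itself.

\begin{lemma}\label{L.angle}
Let $u\in\Hev$ be nonincreasing. Assume that $\theta$ is concave, that $\theta\leq\pi$ and that~\eqref{contact} holds. Then there is $\ga\in(\beta,\pi)$ such that
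\begin{equation}\label{sign}
0<\theta<\frac\pi2\ \text{ on }(0,\beta)\cup(\ga,\pi),\qquad \frac\pi2<\theta<\pi\ \text{ on }(\beta,\ga).
\end{equation}
Moreover,
\begin{equation}\label{slope}
\theta'(\beta+)\geq\frac1\pi\Big(\max\theta-\frac\pi2\Big)>0 .
\end{equation}
\end{lemma}

\begin{proof}
As $\theta$ is concave and vanishes at $0$ and $\pi$, it is positive on $(0,\pi)$. The integral in~\eqref{contact} can vanish only if $\theta>\pi/2$ somewhere in $(\beta,\pi)$. By concavity, this gives all the claims except the strict inequality $\theta<\pi$.

Suppose that $\max\theta=\pi$, and let $\al_0$ be the last point of $[0,\pi]$ where this value is attained. On $(\al_0,\pi)$ the angle decreases strictly and $e^u/|\theta'|$ is nonincreasing. Hence $e^u/|\theta'|=h(\theta)$ with $h$ nondecreasing, and
$$
\int_{\al_0}^\pi e^u\cos\theta\,d\al=\int_0^{\pi/2}\big(h(\varphi)-h(\pi-\varphi)\big)\cos\varphi\,d\varphi\leq0 .
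$$
The integral over $(\beta,\al_0)$ is negative, which contradicts~\eqref{contact}.
\end{proof}

\begin{lemma}\label{L.injective}
Let $u\in\Hev$ have zero mean and satisfy~\eqref{contact} and~\eqref{sign}. Then $0<x(\al)\leq\pi$ on $(0,\pi]$, with equality only at $\beta$ and $\pi$, and $z$ is injective on the open lower half-plane.
\end{lemma}

\begin{proof}
On $[0,\pi]$ the function $y$ decreases strictly. The function $x$ grows from $0$ to $\pi$ on $[0,\beta]$, decreases on $[\beta,\ga]$ and grows back to $\pi$ on $[\ga,\pi]$. By symmetry, $f$ is real on the vertical sides of the half-strip $\{0<\Real w<\pi,\ \Imag w<0\}$, so these sides are mapped injectively onto the vertical rays below $z(0)$ and $z(\pi)$.

If $x(\ga)\leq0$, then $x(\ga)$ is the minimum of the bounded harmonic function $\Real z$ on the closed half-strip. This is impossible, because $z'(\ga)=-ie^{u(\ga)}$ and therefore $\Real z(\ga-i\tau)<x(\ga)$ for small $\tau>0$. Thus $x(\ga)>0$, and $z$ is injective on the boundary of the half-strip. Since $z(w)-w$ tends to a constant at $-i\infty$, the argument principle shows that $z$ is injective in the half-strip. Its image lies in $\{0<x<\pi\}$, so the claim follows by reflection and periodicity.
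\end{proof}

Every solution of Problem~\ref{Prob} therefore gives a touching wave. The lower fluid has complex potential $c_2w$, the upper fluid has stream function $c_1\psi$ in $U$ and is at rest in the bubbles, and the pressures are given by Bernoulli's law and~\eqref{delta}. The curvature is continuous except at the contact point, where it jumps by $P$. The steepness is
$$
s=\frac1{2\pi}\int_0^\pi e^u\sin\theta\,d\al .
$$

For $(\ep,t)=(0,1)$, equation~\eqref{main} becomes $\La u=2b\sinh u$. Crapper's solutions of this equation are
$$
f_A(w)=2\log\frac{1+Ae^{-iw}}{1-Ae^{-iw}},\qquad b_A=\frac{1-A^2}{2(1+A^2)},\qquad 0<A<1 .
$$
The function $u_A=\Real f_A$ is decreasing, and
$$
\theta_A(\al)=2\arctan\frac{2A\sin\al}{1-A^2},\qquad x_A(\al)=\al+\frac{4A\sin\al}{1+A^2-2A\cos\al}.
$$
Note that
\begin{equation}\label{xA}
\pa_Ax_A(\al)=\frac{4(1-A^2)\sin\al}{(1+A^2-2A\cos\al)^2}>0\qquad\text{for }0<\al<\pi .
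\end{equation}
A point of $(0,\pi)$ where $\theta_A=\pi/2$ and $\theta_A'>0$ exists exactly when $A>\sqrt2-1$, and it is $\beta_A=\arcsin\frac{1-A^2}{2A}$. Since $x_A'(\beta_A)=0$, the number $x_A(\beta_A)$ increases strictly with $A$ by~\eqref{xA}. It tends to $\pi/2+\sqrt2<\pi$ as $A\to\sqrt2-1$, and it exceeds $3/4+5/2>\pi$ at $A=1/2$. Hence there is a unique $A_*$ with $x_{A_*}(\beta_{A_*})=\pi$, and $A_*<1/2$. The critical Crapper wave is
$$
\xi_*=(u_*,b_*,\beta_*):=(u_{A_*},b_{A_*},\beta_{A_*})\in\Scal(0,1),
$$
and its steepness is $s_*=4A_*/(\pi(1-A_*^2))$.

\section{Estimates on the solutions}\label{S.estimates}

In this section we show that solutions of Problem~\ref{Prob} can only degenerate as $t\to0$, and that the monotonicity of $u$ is preserved under perturbations.

\subsection{Bounds on the parameters}

\begin{lemma}\label{L.param}
Every solution of Problem~\ref{Prob} satisfies
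\begin{equation}\label{bbound}
0<b-\frac1\pi\leq be^{-2u(\beta)}<\de,\qquad b<1,\qquad P<\frac{1-\ep}\pi,
\end{equation}
and
\begin{equation}\label{mass}
\int_0^\pi me^u\,d\al=\int_0^\pi e^{-u}\,d\al\leq\pi+\pi^2 .
\end{equation}
\end{lemma}

\begin{proof}
The inequality $be^{-2u(\beta)}<\de$ is the statement that $\theta'(\beta+)>0$. We multiply~\eqref{main} by $\cos\theta$ and integrate over $(0,\beta)$. Since $x(\beta)=\pi$, Proposition~\ref{P.upper}(b) yields
$$
1=b\pi-b\int_0^\beta e^{-2u}x'\,d\al .
$$
The last integral lies in $(0,\pi e^{-2u(\beta)}]$, which proves the first chain in~\eqref{bbound}. It follows that $P=b(1-\ep)-\de<(1-\ep)/\pi$.

Let $m_0=(1-\ep)t$ be the minimum of $m$. The function
$$
\theta'-2b\sqrt{m_0}\,u=b(m-m_0)e^u+b\big(m_0e^u-e^{-u}-2\sqrt{m_0}\,u\big)
$$
is nonincreasing, because the last bracket is a nondecreasing function of $u$. Its integral against $\cos\al$ over $(0,\pi)$ is thus nonnegative. On the other hand, $\int_0^\pi\theta'\cos\al\,d\al=\int_0^\pi u\cos\al\,d\al>0$. We deduce that $4b\de=4b^2m_0\leq1$. Hence $b<1/\pi+1/(4b)$, and so $b<1$.

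The equality in~\eqref{mass} follows by integrating~\eqref{main}. Since $\de\leq b$, we have $u>0$ on $[0,\beta]$. Wherever $u<0$ we therefore have $m\leq1$ and $-\theta'\geq b(e^{-u}-1)$. The negative part of $\theta'$ has integral $\max\theta<\pi$ over $(0,\pi)$, so $\int_0^\pi e^{-u}\,d\al\leq\pi+\pi/b\leq\pi+\pi^2$.
\end{proof}

On the crest we have $\ka=\ka_0+\ep bW$, where, by~\eqref{bbound},
\begin{equation}\label{kappa0}
P<\ka_0:=b(1-\ep-e^{-2u})<b<1 .
\end{equation}
If $t\leq1/2$, then $P\geq(1-\ep)/(2\pi)$. Proposition~\ref{P.upper}(d) thus gives, for each $\ep_0<1$,
\begin{equation}\label{mbound}
m\leq C(\ep_0)\qquad\text{if }\ep\leq\ep_0\text{ and }t\leq\tfrac12 .
\end{equation}
Of course, $m\leq1$ for all $t$ when $\ep=0$.

\subsection{Compactness}

The following lemma adapts the concentration argument of Brezis and Merle~\cite{BM} to our setting.

\begin{lemma}\label{L.BM}
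Let $u\in\Hev$ be nonincreasing with zero mean, and let $\theta$ be concave with $\theta\leq\pi$. If $\theta'\leq Me^u$ and $\int_0^\pi e^u\,d\al\leq M$, then $u\leq C(M)$.
\end{lemma}

\begin{proof}
Suppose that a sequence $u_n$ satisfies the hypotheses and that $u_n(0)\to\infty$. By concavity, $\theta_n'\geq-2$ on $[-\pi/2,\pi/2]$. Along a subsequence, $\theta_n$ converges pointwise on $(0,\pi)$ and in $L^2(\Tbb)$ to an odd function $\theta$ that is concave on $(0,\pi)$. Then $u_n\to u=G*d\theta$ in $L^2$, and $e^u$ is integrable by Fatou's lemma.

The measure $d\theta$ has an atom of mass $2\theta(0+)$ at the origin, and its density is at least $-2$ on the rest of $(-\pi/2,\pi/2)$. Hence $u\geq2\theta(0+)G-C$ near the origin. Since $e^{\pi G}$ is not integrable, we must have $\theta(0+)<\pi/2$. We can thus fix $r\in(0,\pi/2)$ and $\nu\in(0,1)$ such that, for large $n$,
$$
\int_{-r}^r(\theta_n')_+\,d\al\leq2\theta_n(r)+4r\leq\nu\pi .
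$$
Now $u_n\leq G*(\theta_n')_+$, and $(\theta_n')_+$ has total mass at most $2\pi$. By Lemma~\ref{L.jensen}, $e^{u_n}$ is bounded in $L^p(-r/2,r/2)$ for $1<p<1/\nu$. By monotonicity it is bounded in $L^p(\Tbb)$. Then $u_n(0)\leq M\|G\|_{L^{p'}}\|e^{u_n}\|_{L^p}$ is bounded, a contradiction.
\end{proof}

We say that a compact set $\Pi\subset[0,1)\times(0,1]$ of parameters $(\ep,t)$ is \emph{admissible} if $\ep=0$ at all its points with $t>1/2$. We denote by $\Scal_\Pi$ the set of all $(u,b,\beta,\ep,t)$ with $(\ep,t)\in\Pi$ and $(u,b,\beta)\in\Scal(\ep,t)$.

\begin{proposition}\label{P.compact}
The following statements hold.
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that $u\geq-C$ for every solution of Problem~\ref{Prob}.
\item[(b)] If $\Pi$ is admissible, then $\Scal_\Pi$ is compact in $\Hev\times\Rbb^2\times\Pi$, and there is a $K$ such that all the corresponding crests are $K$-arches.
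\item[(c)] Along any sequence of solutions with $\ep$ fixed, $s\to\infty$ if and only if $t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $\hat u(\al):=-u(\pi-\al)$ is even and nonincreasing. Its Hilbert transform $\hat\theta(\al)=\theta(\pi-\al)$ is concave and satisfies $\hat\theta'\leq be^{\hat u}$. By \eqref{bbound}--\eqref{mass}, Lemma~\ref{L.BM} applies to $\hat u$ with $M=\pi+\pi^2$.

(b) On $\Scal_\Pi$, the coefficient $m$ is bounded above by~\eqref{mbound} and below by $\min_\Pi(1-\ep)t>0$. By~\eqref{mass}, Lemma~\ref{L.BM} and part (a), $u$ is uniformly bounded. Hence the functions $\theta'=\La u$ are monotone and uniformly bounded. By Helly's theorem, any sequence in $\Scal_\Pi$ has a subsequence along which $u$ converges in $H^1$ and $b,\beta,\ep,t$ converge. The limit has $b\geq1/\pi$ and satisfies~\eqref{contact}, so $0<\beta<\pi$. It also satisfies the other hypotheses of Lemma~\ref{L.angle}, so $\max\theta>\pi/2$.

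By~\eqref{slope}, the curvatures of the crests are then bounded away from zero along the subsequence. They are also bounded above, so these crests and their limit are $K$-arches for a common $K$. Proposition~\ref{P.upper}(a) allows us to pass to the limit in~\eqref{main}. This proves compactness, and the existence of a uniform $K$ follows again from~\eqref{slope}.

(c) By~\eqref{mass}, $2\pi s\leq(\pi+\pi^2)/((1-\ep)t)$, so $s\to\infty$ implies $t\to0$. Conversely, if $t\to0$, then $u(\beta)\to\infty$ by~\eqref{bbound}. Lemma~\ref{L.BM} and~\eqref{mbound} force $\int_0^\pi e^u\,d\al\to\infty$. Finally, Lemma~\ref{L.injective} gives
$$
\int_0^\pi e^u\,d\al\leq\int_0^\pi(|x'|+|y'|)\,d\al\leq3\pi+2\pi s ,
$$
so $s\to\infty$.
\end{proof}

\subsection{Persistence of monotonicity}

On odd functions, the inverse of $\La$ is the integral operator $N$ on $(0,\pi)$ with kernel
$$
N(\al,\al')=G(\al-\al')-G(\al+\al').
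$$
This kernel is symmetric and satisfies $0<N(\al,\al')\leq G(\al-\al')$, so $N$ maps $L^2$ into $L^\infty$. Suppose that $u\in\Hev$ solves $\La u=b(me^u-e^{-u})$, where $b>0$ and $m\geq0$ is even, bounded and nonincreasing. Differentiating the equation, we see that $\eta:=-u'$ satisfies
\begin{equation}\label{eta}
\eta=N(V\eta)+N(-be^u\,dm)\geq N(V\eta),\qquad V:=b(me^u+e^{-u})>0 .
\end{equation}
The next lemma is a version of the maximum principle on sets of small measure~\cite{BN}.

\begin{lemma}\label{L.open}
Let $u_n\in\Hev$ solve $\La u_n=b_n(m_ne^{u_n}-e^{-u_n})$, where the numbers $b_n>0$ and the even nonincreasing functions $m_n\geq0$ are uniformly bounded. Assume that $u_n\to u$ in $H^1$, where $u$ comes from a solution of Problem~\ref{Prob}. Then $u_n$ is nonincreasing for large $n$.
\end{lemma}

\begin{proof}
The function $\eta=-u'$ is nonnegative on $(0,\pi)$ and not identically zero, so $\eta>0$ almost everywhere by~\eqref{eta}. Since $\eta_n=-u_n'$ converges to $\eta$ in $L^2$, the measure of $J_n:=\{\al\in(0,\pi):\eta_n(\al)<0\}$ tends to zero. By~\eqref{eta}, the negative part of $\eta_n$ satisfies $\eta_n^-\leq N(V_n\eta_n^-)$. Thus $\eta_n^-$ is bounded, and
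$$
\|\eta_n^-\|_{L^\infty}\leq C\|\eta_n^-\|_{L^2}\leq C|J_n|^{1/2}\|\eta_n^-\|_{L^\infty}.
$$
Hence $\eta_n^-=0$ for large $n$.
\end{proof}

\section{Results on the critical Crapper wave}\label{S.crapper}

To compute a degree we need to know all the solutions for $(\ep,t)=(0,1)$, as well as the linearization at them. The first result is a consequence of Okamoto's theorem~\cite{Okamoto}. We include a short proof, which rests on his comparison of $u'$ with $\sin\theta$.

\begin{lemma}\label{L.unique}
$\Scal(0,1)=\{\xi_*\}$.
\end{lemma}

\begin{proof}
Let $(u,b,\beta)\in\Scal(0,1)$. Then $u$ is smooth, and $\eta=-u'$ satisfies $\eta=N(V\eta)$ with $V=2b\cosh u$. We apply $H$ to the identity $(\sin\theta)'=b(e^u-e^{-u})\cos\theta$. Since $H(e^{\pm u}\cos\theta)=\pm e^{\pm u}\sin\theta$, we get $\La\sin\theta=V\sin\theta$. Thus $\sin\theta$, which is positive on $(0,\pi)$, solves the same integral equation as $\eta$.

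Choose $k>0$ so that $h:=\eta-k\sin\theta$ satisfies $\int_0^\pi hV\sin\theta\,d\al=0$. If $h\not\equiv0$, then $h$ changes sign and $|h|<N(V|h|)$ on $(0,\pi)$. Integrating against $V\sin\theta$ gives a contradiction. Therefore
$$
f'=-k\sin\theta-2ib\sinh u\qquad\text{on }\Rbb .
$$
It follows that the bounded holomorphic function $(f')^2+4bk\cosh f$ is real on $\Rbb$. It is then constant, and equal to its limit $4bk$ at $-i\infty$. Hence $f'=-2i\nu\sinh(f/2)$ for a real number $\nu$ with $\nu^2=2bk$. As $|\Imag f|<\pi$, this integrates to
$$
\tanh\frac f4=Ae^{-i\nu w},\qquad A=\tanh\frac{u(0)}4\in(0,1).
$$
Periodicity and decay show that $\nu$ is a positive integer, and $\nu=1$ because $u$ is monotone. So $f=f_A$ and $b=b_A$. Finally, \eqref{contact} and~\eqref{slope} give $\beta=\beta_A$ and $A=A_*$.
\end{proof}

The nondegeneracy of Crapper's waves is due to Okamoto and Sh\=oji~\cite{OS}. For the critical wave there is a direct argument, which gives it in the form that we need.

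\begin{lemma}\label{L.L}
The operator $L:=\La-2b_*\cosh u_*$ is injective on $\Hev$.
\end{lemma}

\begin{proof}
Let $r:=A_*^2<1/4$, so that $2b_*=(1-r)/(1+r)\in(3/5,1)$. The formula for $f_A$ gives
$$
L=\La+2b_*-Q,\qquad Q(\al):=2\sum_{j\in\Zbb}r^{|j|}e^{2ij\al}\leq2\,\frac{1+r}{1-r}<\frac{10}3 .
$$
Thus $L$ does not mix even and odd frequencies. Consider the quadratic form $\Qcal(h):=\frac1\pi\int_\Tbb hLh\,d\al$. We have
$$
\Qcal(1)=2(2b_*-2)<0,\qquad \Qcal(\cos\al)=1+2b_*-2(1+r)<0,
$$
so $\Qcal$ is negative definite on the span of $1$ and $\cos\al$.

We claim that $\Qcal$ is positive definite on the remaining modes. For odd frequencies this follows from $3+2b_*>10/3$. For $h=\sum_{j\geq1}h_j\cos2j\al$, Schur's test with the weights $r^j$ gives
\begin{align*}
\frac1\pi\int_\Tbb Qh^2\,d\al&=2\sum_{j,l\geq1}(r^{|j-l|}+r^{j+l})h_jh_l\\
&\leq2\sum_{j\geq1}h_j^2\sum_{l\geq1}(r^{|j-l|}+r^{j+l})r^{l-j}=\sum_{j\geq1}\Big(2j+\frac{4r^2}{1-r^2}\Big)h_j^2 .
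\end{align*}
Since $4r^2/(1-r^2)<4/15<2b_*$, the claim follows.

If $Lh=0$, we write $h=h_-+h_+$ according to this decomposition. Testing the equation with $h_+-h_-$ gives $\Qcal(h_+)=\Qcal(h_-)$, so $h_+=h_-=0$.
\end{proof}

We now add the contact conditions. On the space $X:=\Hev\times\Rbb^2$, and for $0<\beta<\pi$, we consider maps of the form
\begin{equation}\label{F}
\Fcal(u,b,\beta):=\Big(u-(1+\La)^{-1}(u+F),\ \ \Theta(\beta)-\frac\pi2,\ \ \int_\beta^\pi e^u\cos\Theta\,d\al\Big),
\end{equation}
where $\Theta(\al):=\int_0^\al F$ and $F$ is an even function that depends on $(u,b,\beta)$. The first component vanishes exactly when $\La u=F$, and in that case $\Theta=\theta$.

\begin{proposition}\label{P.invertible}
Let $F=2b\sinh u$. Then $\Fcal$ is of class $C^1$ and $D\Fcal(\xi_*):X\to X$ is invertible.
\end{proposition}

\begin{proof}
The regularity is clear because $H^1$ embeds in $C^0$. The derivative is a compact perturbation of the identity, so it suffices to show that it is injective. Let $(\dot u,\dot b,\dot\beta)$ be in its kernel. The first component gives $L\dot u=2\dot b\sinh u_*$. The pair $\pa_A(u_A,b_A)|_{A=A_*}$ solves the same equation, and $\pa_Ab_A\neq0$. By Lemma~\ref{L.L}, $(\dot u,\dot b)$ equals this pair multiplied by some $\dot A\in\Rbb$.

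Along Crapper's family, the third component of $\Fcal$ equals $\pi-x_A(\beta)$. Its derivative with respect to $\beta$ vanishes at $\xi_*$, so~\eqref{xA} gives $\dot A=0$. The second component then reduces to $\theta_{A_*}'(\beta_*)\dot\beta=0$, whence $\dot\beta=0$.
\end{proof}

\section{Proof of Theorems~\ref{T.main} and~\ref{T.two}}\label{S.proof}

Let $\Pi$ be an admissible set of parameters and let $K$ be as in Proposition~\ref{P.compact}(b). The function $W$ is only defined when the crest is an arch, so we first extend it. Let $\Acal$ be the set of pairs $(u,\beta)\in\Hev\times(0,\pi)$ such that $z([-\beta,\beta])$ is a $2K$-arch. This set is closed in $\Hev\times\Rbb$. For $(u,\beta)\in\Acal$ we regard $W$ as a function of $\al\in[0,\beta]$, and we set it equal to zero on $[\beta,\pi]$. By Proposition~\ref{P.upper}, this defines a continuous map from $\Acal$ to the convex set
$$
\{h\in C^0([0,\pi])\,:\,h\text{ is nonincreasing and }0\leq h\leq C(2K)\}.
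$$
By Theorem~\ref{T.dugundji}, this map has a continuous extension $\widetilde W$ to $\Hev\times\Rbb$ with values in the same set.

We define $\Fcal(u,b,\beta;\ep,t)$ by~\eqref{F} with
$$
F:=b(me^u-e^{-u}),
$$
where $m$ is as in~\eqref{main} with $\widetilde W$ in place of $W$. The function $F\in L^2$ depends continuously on all the variables. It ranges over a precompact set when they range over a bounded set, because $H^1$ embeds compactly in $C^0$ and $m$ is bounded and monotone. Hence $\Fcal$ is a compact perturbation of the identity. It vanishes on $\Scal_\Pi$.

\begin{lemma}\label{L.isolated}
The set $\Scal_\Pi$ has a bounded open neighborhood $\Ocal$ in $X\times\Pi$ whose closure contains no other zeros of $\Fcal$.
\end{lemma}

\begin{proof}
Since $\Scal_\Pi$ is compact, it is enough to show that zeros $(u_n,b_n,\beta_n,\ep_n,t_n)$ converging to a point of $\Scal_\Pi$ belong to $\Scal_\Pi$ for large $n$. For such $n$, Lemma~\ref{L.open} shows that $u_n$ is nonincreasing, and $\theta_n<\pi$ by~\eqref{sign} and uniform convergence. On $(0,\beta_n)$ the curvature equals
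$$
b_n\big(1-\ep_n+\ep_n\widetilde W_n-e^{-2u_n}\big).
$$
This expression is nonincreasing and converges uniformly on $[0,\pi]$ to a continuous function, which takes values in $[1/K,K]$ on $[0,\beta]$. Therefore $(u_n,\beta_n)\in\Acal$ for large $n$, and $\widetilde W_n$ is the true function $W$ of the crest.

It remains to check that $\bar u_n=0$. We multiply the equation by $\cos\theta_n$ and integrate over $(0,\pi)$. By Proposition~\ref{P.upper}(b), \eqref{contact} and~\eqref{mean}, the result is $0=\pi b_n(e^{\bar u_n}-e^{-\bar u_n})$.
\end{proof}

Suppose that $\Pi$ is an arc that starts at $(0,1)$. By Lemma~\ref{L.unique} and Proposition~\ref{P.invertible}, the Leray--Schauder degree of $\Fcal(\cdot\,;0,1)$ on the corresponding section of $\Ocal$ is $\pm1$. By Theorem~\ref{T.LS}, the degree is $\pm1$ at every point of $\Pi$.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Take $\Pi=\{0\}\times[t_0,1]$ with $0<t_0<1$. By Theorem~\ref{T.LS}, $\Scal_\Pi$ contains a connected set that meets both $t=t_0$ and $t=1$. This set contains $\xi_*$ by Lemma~\ref{L.unique}. The union of these sets over all $t_0$ is therefore connected. The steepness is continuous on it, and it is unbounded by Proposition~\ref{P.compact}(c), so it takes every value $s>s_*$. A solution with $s>s_*$ has $t<1$, that is, $P>0$. The remaining inequalities are in~\eqref{bbound}.
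\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.two}]
For $0<t_0<1/2$, let $\Pi$ be the polygonal arc with vertices $(0,1)$, $(0,\frac12)$, $(\ep,\frac12)$ and $(\ep,t_0)$. Theorem~\ref{T.LS}, applied to the last segment, gives a connected set of solutions with the given $\ep$ that joins $\Scal(\ep,\frac12)$ to $\Scal(\ep,t_0)$. Let $s_\ep$ be the maximum of the steepness on the compact set $\Scal(\ep,\frac12)$. Letting $t_0\to0$ and using Proposition~\ref{P.compact}(c), we see that every $s\geq s_\ep$ is attained. The bounds on $P$ and $b$ follow from~\eqref{delta} and~\eqref{bbound}.
\end{proof}

The stability of the degree also allows us to include gravity.

\begin{proposition}\label{P.gravity}
Let $\rho_1=0$ and $s>s_*$, and add the force $(0,-g\rho_2)$ to the Euler equations. If $|g|\rho_2/\si$ is small enough, depending on $s$, there is a touching wave of steepness~$s$.
\end{proposition}

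\begin{proof}
Choose $t_0$ so that all the elements of $\Scal(0,t_0)$ have steepness greater than $s$, and let $\Pi=\{0\}\times[t_0,1]$. Put $B:=g\rho_2/\si$ and replace $F$ by $F-Be^{u-2\bar u}y$ in~\eqref{F}. At a zero of the new map, the function $\tilde u:=u-\bar u$ and the height $\tilde y=e^{-\bar u}y$ of its curve satisfy~\eqref{contact} and
$$
e^{-\tilde u}\theta'=be^{\bar u}m-be^{-\bar u}e^{-2\tilde u}-B\tilde y .
$$
This is condition~\eqref{laplace} with gravity, with $be^{-\bar u}$ in the role of $b$.

By compactness, the zeros in $\overline\Ocal$ approach $\Scal_\Pi$ as $B\to0$. So for small $B$ none of them lies on $\pa\Ocal$, the degree is still $\pm1$, and there is a connected set of zeros joining $t=1$ to $t=t_0$. On this set the steepness of the curve of $\tilde u$ takes the value $s$.

It remains to verify~\eqref{sign}, so that Lemma~\ref{L.injective} applies. Let zeros with $B_n\to0$ converge to a point of $\Scal_\Pi$. Then $\theta_n\to\theta$ uniformly. By the equation, $\theta_n'\to\theta'$ locally uniformly on $[0,\pi]\setminus\{\beta\}$, and $\theta_n'$ is positive on a fixed neighborhood of $\beta$ by~\eqref{slope}. Since $\theta'$ does not vanish at $0$, $\ga$ or $\pi$, property~\eqref{sign} holds for large $n$.
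\end{proof}

\begin{remark}\label{R.negative}
For $\ep=0$ the map $\Fcal$ also makes sense when $t>1$. Since $\xi_*$ has nonzero index, there are zeros that converge to $\xi_*$ as $t\searrow1$. The last paragraph of the previous proof shows that they are touching waves, and they have $P<0$.
\end{remark}

\section{Proof of Theorem~\ref{T.limit}}\label{S.limit}

We begin by solving the problem that governs the bottom of the bubble in the limit.

\begin{lemma}\label{L.limit}
Let $u\in L^2(\Tbb)$ be even, bounded below and of zero mean. Assume that
$$
\theta(\al)=\frac1\pi\int_\al^\pi e^{-u}\quad\text{for }0<\al<2\pi,\qquad\text{and}\qquad\theta(0+)=\frac\pi2 .
$$
Then $e^{f}=E(\zeta)^2/(1-\zeta)$, where $\zeta=e^{-iw}$, and $\int_0^\pi e^u\cos\theta\,d\al=\pi\om$.
\end{lemma}

\begin{proof}
The function $h:=f+\log(1-\zeta)$ belongs to the Hardy space $H^2$ of the disk $|\zeta|<1$. On $(0,2\pi)$ its imaginary part is $\frac{\pi-\al}2-\theta$, which is a Lipschitz function on $\Tbb$. Hence $h$ is continuous on the closed disk. Define
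$$
\chi(w):=\int_0^we^{-f}=\int_0^w(1-\zeta)e^{-h}.
$$
Then $\chi'(w)=cw(1+o(1))$ as $w\to0$ in the closed lower half-plane, with $c\neq0$. On the real axis, away from $2\pi\Zbb$, we have $\chi'=-\pi\theta'e^{i\theta}$. Therefore
$$
\chi(\al)=\pm\pi+i\pi e^{i\theta(\al)}\qquad\text{for }0<\pm\al<2\pi ,
$$
so $\chi$ maps these two intervals into the circles $|\chi\mp\pi|=\pi$.

We can now follow the classical method for circular polygons. By Schwarz reflection, the Schwarzian derivative
$$
S:=\Big(\frac{\chi''}{\chi'}\Big)'-\frac12\Big(\frac{\chi''}{\chi'}\Big)^2=-f''-\frac12(f')^2
$$
is real on $\Rbb\setminus2\pi\Zbb$ and extends holomorphically to the complement of $2\pi\Zbb$ in the plane. It is periodic, it tends to zero at $\pm i\infty$, and it is even because $u$ is even.

On the two circles we have $\Real(1/\chi)=\pm1/(2\pi)$, so $(1/\chi)'$ is purely imaginary on both sides of the origin. By reflection it extends to a punctured neighborhood of the origin, where it is asymptotic to a nonzero multiple of $w^{-3}$. It thus has a triple pole. Since $1/\chi$ and $\chi$ have the same Schwarzian and $S$ is even, $S=-\frac32w^{-2}+O(1)$. Liouville's theorem now gives
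$$
S=-\frac3{8\sin^2(w/2)}=\frac{3\zeta}{2(1-\zeta)^2}.
$$

The function $e^{f/2}$ solves $(e^{f/2})''+\frac12Se^{f/2}=0$. If we write $e^{f/2}=(1-\zeta)^{-1/2}Y(\zeta)$, this equation becomes
$$
(\zeta\pa_\zeta)^2Y=\zeta\big(\zeta\pa_\zeta-\tfrac12\big)^2Y,\qquad Y(0)=1 .
$$
The Taylor coefficients of $Y$ then satisfy $n^2Y_n=(n-\frac32)^2Y_{n-1}$, so $Y=E$.

These coefficients are $O(n^{-3})$, so $E$ is of class $C^1$ on the closed disk. Gauss's summation formula gives $E(1)={}_2F_1(-\frac12,-\frac12;1;1)=4/\pi$. The function $e^f-E(1)^2/(1-\zeta)$ is bounded and equals $1-E(1)^2$ at $\zeta=0$. As $\Real\frac1{1-\zeta}=\frac12$ on the unit circle, the mean of $e^u\cos\theta$ is $1-\frac12E(1)^2=\om$.
\end{proof}

Consider now a sequence of solutions of Problem~\ref{Prob} with $\ep$ fixed and $s\to\infty$. We omit the index of the sequence. It suffices to prove the assertions of Theorem~\ref{T.limit} along a subsequence. By Proposition~\ref{P.compact}(c) and~\eqref{bbound}, we have $\de\to0$, $b\to1/\pi$ and $u(\beta)\to\infty$. Moreover,
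\begin{equation}\label{L2}
\|u\|_{L^2(0,\pi)}=\|\theta\|_{L^2(0,\pi)}\leq\pi^{3/2},\qquad -C\leq u(\al)\leq\pi^{3/2}\al^{-1/2}\quad\text{on }(0,\pi],
\end{equation}
by Proposition~\ref{P.compact}(a) and monotonicity. In particular, $\beta\to0$.

Let $d(\al):=\pi-x(\al)\in[0,\pi)$ be the half-width of the bubble, for $\beta\leq\al\leq\pi$. On $(\beta,\ga)$ we have $d'>0$ and $(1-\sin\theta)'=\ka d'\leq\de d'$. Hence $1-\sin\theta\leq\pi\de$, and so
\begin{equation}\label{vertical}
0\leq\theta-\frac\pi2\leq C\sqrt\de\qquad\text{on }[\beta,\ga].
\end{equation}

\medskip
\noindent\emph{The bottom of the bubble.} Along a subsequence, $\theta\to\theta_\infty$ pointwise on $(0,\pi)$ and in $L^2$, and $u\to u_\infty$ in $L^2$ and almost everywhere. For $\beta\leq\al\leq\pi$, equation~\eqref{main}, concavity and~\eqref{vertical} give
$$
\theta(\al)=\int_\al^\pi(be^{-u}-\de e^u),\qquad \frac{\pi-\al}2\leq\theta(\al)\leq\frac\pi2+C\sqrt\de .
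$$
By~\eqref{L2} and dominated convergence, $u_\infty$ satisfies the hypotheses of Lemma~\ref{L.limit}, and $z'\to e^{u_\infty-i\theta_\infty}$ in $L^1_{\rm loc}(0,2\pi)$. This proves (iii).

For $\ga\leq\al\leq\pi$ we have
$$
0\leq\cos\theta(\al)\leq\frac\pi2-\theta(\al)\leq b\int_\ga^\al e^{-u}\leq\pi e^{-u(\al)} .
$$
Dominated convergence and Lemma~\ref{L.limit} then yield
\begin{equation}\label{width}
\max d=d(\ga)=\int_\beta^\pi e^u(\cos\theta)_+\,d\al\longrightarrow\pi\om .
\end{equation}

\medskip
\noindent\emph{The walls of the bubble.} Put $R:=\de^{-1/2}|\log\de|$, and let $\al_1$ be the first point of $[\beta,\pi]$ where $e^u\leq R$. By~\eqref{L2} and Chebyshev's inequality, the arc $z([\al_1,\pi])$ has length
\begin{equation}\label{short}
\int_{\al_1}^\pi e^u\,d\al\leq\pi\sqrt R+R\,\big|\{u>\tfrac12\log R\}\big|\leq\frac{CR}{\log^2R}=o(\de^{-1/2}).
\end{equation}
On $(\beta,\al_1)$ we have $\ka=\de-be^{-2u}=\de(1+o(1))$ uniformly. In particular $\theta$ increases there, so $\al_1\leq\ga$. By~\eqref{vertical} and~\eqref{short}, $d(\ga)-d(\al_1)\to0$, and thus $d(\al_1)\to\pi\om>0$. This shows that $\al_1>\beta$ eventually, so that
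\begin{equation}\label{small}
e^{-2u(\beta)}<R^{-2}=o(\de).
\end{equation}

Let $\ell$ denote arc length measured from the contact point. Integrating $d\theta/d\ell=\ka$, we find that, uniformly on $(\beta,\al_1]$,
\begin{equation}\label{parabola}
\theta-\frac\pi2=(1+o(1))\,\de\ell,\qquad d=(1+o(1))\,\frac{\de\ell^2}2,\qquad y(\beta)-y=(1+o(1))\,\ell .
\end{equation}
Hence $\ell(\al_1)=(1+o(1))\sqrt{2\pi\om/\de}$. The crest has bounded length by~\eqref{mass}, so the bubble has height $2\pi s+O(1)$. By~\eqref{short} we conclude that $2\pi s=(1+o(1))\,\ell(\al_1)$, that is,
\begin{equation}\label{deltas}
\de=(1+o(1))\,\frac{\om}{2\pi s^2}.
\end{equation}

Part (ii) follows from~\eqref{width}, \eqref{parabola} and~\eqref{deltas}. By~\eqref{bbound} and~\eqref{small}, $b=1/\pi+o(\de)$. Since $P=b(1-\ep)-\de$, we obtain (i). Finally, if $\ep=0$, the curvature of the crest lies in $(P,b)$ by~\eqref{kappa0}. This interval has length $\de$ and contains $1/\pi$, which proves (iv). \qed

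\section{The flow of the upper fluid}\label{S.upper}

In this section we prove Proposition~\ref{P.upper}. The width of a $K$-arch lies in $[2/K,2K]$. After a dilation and a controlled change of $K$, we may therefore assume that the endpoints of the arch are $\pm\pi$.

The set $e^{iU}\cup\{0\}$ is a Jordan domain. By the theorems of Riemann and Carath\'eodory, there is a conformal map $Z$ from the upper half-plane onto $U$ that extends to a homeomorphism of the closures and such that $Z(w)-w$ is periodic and bounded. We can choose it symmetric, so that $Z(0)$ is the top of the arch and $Z(\pm\pi)=\pm\pi$. Then $\psi=\Imag Z^{-1}$, and $0<\psi\leq y$ by the maximum principle. By the Kellogg--Warschawski theorem~\cite{Pom}, $Z'$ extends continuously and without zeros to $(-\pi,\pi)$.

\begin{proof}[Proof of (a)]
The arch and its reflection in the real axis bound a convex set with curvature at most $K$. By Blaschke's rolling theorem, each $p\in\pa U$ lies on the boundary of a disk of any radius $r\leq1/K$ that is disjoint from $U$. Comparing $\psi$ with a logarithm centered at the center of that disk, we get
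\begin{equation}\label{barrier}
\psi(q)\leq\frac{C|q-p|}r\sup_{U\cap B_{3r}(p)}\psi\qquad\text{for }q\in U\cap B_r(p).
\end{equation}
Taking $r=1/K$ and using $\psi\leq y$, we find that $\psi\leq C\dist(\cdot,\pa U)$, and hence $|\nabla\psi|\leq C$. Here and below the constants depend only on $K$.

Suppose that $p$ is at a small distance $r$ from a cusp. Every point of $U\cap B_{3r}(p)$ is then within distance $Cr^2$ of $\pa U$, so $\psi\leq Cr^2$ on this set. By~\eqref{barrier},
\begin{equation}\label{decay}
|\nabla\psi(p)|\leq Cr .
\end{equation}
Thus $W$ is continuous and vanishes at the cusp.

Now let a sequence of $K$-arches converge in $C^1$. The functions $\psi_n$, extended by zero, are uniformly Lipschitz, and $\psi_n-y$ is uniformly bounded in $U_n$. Any subsequential limit has the properties that characterize the function $\psi$ of the limit arch, so $\psi_n\to\psi$ locally uniformly. Away from the cusps, the $\psi_n$ are uniformly bounded in $C^{1,1/2}$ up to the boundary~\cite[Corollary~8.36]{GT}, so the boundary values of $\nabla\psi_n$ converge uniformly there. Near the cusps we use~\eqref{decay}.
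\end{proof}

Since $\pa U$ is a graph, for each $h>0$ the bounded harmonic function $\Real(Z(w+h)-Z(w))$ is positive. Hence $\Real Z'>0$, and we can write
$$
-\log Z'=v+i\varphi,\qquad|\varphi|<\frac\pi2 .
$$
As its imaginary part is bounded, this function belongs to the Hardy space $H^2$ in the variable $e^{iw}$. It vanishes at $i\infty$, so on the real axis $\bar v=0$ and $\varphi=Hv$. On $(-\pi,\pi)$, the function $\varphi(\al)$ is the angle $\theta$ of the arch at the point $Z(\al)$. If we regard $\ka$ and $W$ as functions of this parameter, then
\begin{equation}\label{liouville}
W=e^{2v},\qquad \La v=\varphi'=\ka e^{-v}\quad\text{on }(-\pi,\pi),\qquad\int_{-\pi}^\pi\ka e^{-v}\,d\al=\pi .
\end{equation}
At $\al=\pi$ the function $\varphi$ jumps by $-\pi$, so~\eqref{green} gives
\begin{equation}\label{vrep}
v(\al)=\log\Big|\cos\frac\al2\Big|+\big(G*(\ka e^{-v})\big)(\al).
\end{equation}

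\begin{proof}[Proof of (b)]
The harmonic function $v$ is the Poisson integral of its boundary values, which are bounded above by (a). So $1/Z'$ is bounded, and its mean over a period equals its limit $1$ at $i\infty$. Since $dx=e^{-v}\cos\varphi\,d\al$, we get $\int W\,dx=\int_0^\pi e^v\cos\varphi\,d\al=\pi$.
\end{proof}

\begin{proof}[Proof of (c)]
Fix $\al_*\in(0,\pi)$ and set
$$
D(\al):=v(\al_*-\al)-v(\al_*+\al).
$$
It is enough to show that $D\geq0$ on $[0,\pi]$. This function is odd and periodic. On $[0,\pi]$ it is continuous except at $\pi-\al_*$, where it tends to $+\infty$ by (a), and it vanishes at both endpoints.

Suppose that $D$ attains a negative minimum over $[0,\pi]$ at a point $\al_0$. For $0<\al<\pi$, the point $\al_*-\al$ is closer to $2\pi\Zbb$ than $\al_*+\al$, so $\ka(\al_*-\al)\geq\ka(\al_*+\al)>0$. By~\eqref{liouville}, $\La D>0$ almost everywhere near $\al_0$. The Poisson integral of $D$, reflected evenly across the real axis, is therefore superharmonic near $\al_0$. Because $D$ is odd and periodic, this Poisson integral is at least $D(\al_0)$ in the half-strip above $(0,\pi)$. The reflected function thus has a local minimum at $\al_0$, so it is constant near that point. This contradicts $\La D>0$.
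\end{proof}

\begin{proof}[Proof of (d)]
We may assume that $P_0<1/2$. By hypothesis, $\ka e^{-v}=\ka_0e^{-v}+\la e^v$. The arch has length $\int_{-\pi}^\pi e^{-v}\,d\al\geq2\pi$, so~\eqref{liouville} gives
$$
\int_{-\pi}^\pi\ka_0e^{-v}\,d\al\leq\pi,\qquad\int_{-\pi}^\pi\la e^v\,d\al\leq(1-2P_0)\pi .
$$
By~\eqref{vrep}, $e^{-v}\leq\sqrt2$ on $[-\pi/2,\pi/2]$. Using~\eqref{vrep} again, we obtain
$$
v\leq C+G*(\la e^v)\qquad\text{on }[-\pi/4,\pi/4],
$$
with an absolute constant $C$. Fix $1<p<(1-2P_0)^{-1}$. Lemma~\ref{L.jensen} bounds $e^v$ in $L^p(-\pi/4,\pi/4)$, and by (c) also in $L^p(\Tbb)$, in terms of $P_0$ only. Finally, $\max v=v(0)\leq C+\|G\|_{L^{p'}}\|e^v\|_{L^p}$.
\end{proof}

\appendix

\section{Appendix}

\subsection{Exponential integrability}

The following is the one-dimensional form of an inequality of Brezis and Merle~\cite{BM}.

\begin{lemma}\label{L.jensen}
Let $h\geq0$ satisfy $\|h\|_{L^1(\Tbb)}\leq\nu\pi$, and let $0<p<1/\nu$. Then
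$$
\int_\Tbb e^{p\,G*h}\,d\al\leq\int_\Tbb\Big|\sin\frac\al2\Big|^{-p\nu}d\al<\infty .
$$
\end{lemma}

\begin{proof}
We may assume that $h\neq0$. Since $G\geq0$, Jensen's inequality for the probability density $h/\|h\|_{L^1}$ gives $e^{p\,G*h}\leq e^{p\nu\pi G}*(h/\|h\|_{L^1})$. It only remains to integrate.
\end{proof}

\subsection{Extension and continuation theorems}

\begin{theorem}[Dugundji~\cite{Dug}]\label{T.dugundji}
A continuous map from a closed subset of a metric space into a normed space has a continuous extension to the whole metric space, with values in the convex hull of the original range.
\end{theorem}

\begin{theorem}[Leray and Schauder~\cite{LS}, see also~\cite{Maw}]\label{T.LS}
Let $X$ be a Banach space and let $\Ocal\subset X\times[0,1]$ be bounded and relatively open, with sections $\Ocal_\tau$. Let $\Fcal(\xi,\tau)=\xi-T(\xi,\tau)$, where $T:\overline\Ocal\to X$ is continuous with precompact range. If $\Fcal$ has no zeros on the relative boundary of $\Ocal$, then $\deg(\Fcal(\cdot,\tau),\Ocal_\tau,0)$ does not depend on $\tau$. If this degree is not zero, there is a connected set of zeros of $\Fcal$ in $\Ocal$ that meets both $\tau=0$ and $\tau=1$.
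\end{theorem}

\end{document}
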